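# Entropy criterion for localized states in the overlapped spectra of coupled many-body models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling an extended Hamiltonian to a localized one has been proposed as a way to make a mobility edge (ME) at the boundary of their overlapped spectra. We prove that this rule fails for many-body blocks. We consider a local extended block without a sign problem, coupled through one spin to a classical disordered block that carries an independent diagonal perturbation of vanishing norm. At order-one coupling, typical localized states survive whenever the entropies per site obey $s_{\rm ext}+\max(s_{\rm ext},s_{\rm loc})<\ln2$. This region contains the un-overlapped spectrum below the extended band and reaches an extensive distance into the overlapped one. Within it, typical eigenstates change from localized to extended where the two entropies cross. We give explicit Ising chains in which this ME occurs and in which exponentially many localized eigenstates coexist with extended ones.

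---

Whether an ME can exist at finite energy density is a long-standing question in many-body localization (MBL) [1,2]. Lin, Gong and Guo proposed to build one from two coupled blocks [3]. From Mott's argument [4] and exact diagonalization up to 13 sites, they concluded that the overlapped spectra become extended while the un-overlapped spectra keep their character. Later work treats blocks coupled by random matrices [5] and general Rosenzweig–Porter models [6].

Rigorous work on short-range chains has focused on localization of the whole spectrum or of fixed energy intervals [7]; see Ref. [8] for an asymptotically solvable chain with an ME. The closest theorem to ours is due to Yin, Nandkishore and Lucas [9]. They confine low-energy eigenstates near the codewords of a code that cannot be embedded in finite dimension, and they leave the extended side open. For the quantum random energy model, resonance counting predicts an ME [10], and the low-energy states are known rigorously [11].

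Here we analyze the many-body construction of Ref. [3] at order-one coupling. We prove three things. (I) Typical localized states survive under a condition that involves only the two entropies. (II) Under this condition the larger entropy decides the character of typical eigenstates, so a crossing of the entropies is an ME. (III) For the extended chain and the coupling of Ref. [3], localized states survive deep enough to lie inside the overlapped spectra, and an ME exists. The localized states are close to single spin configurations, and no energy barriers are needed. The price is an independent diagonal term in the localized block, whose norm may tend to zero.

***The coupled many-body model***: A chain of $L$ spins has $N=2^L$ configurations $x\in\{\pm1\}^L$, with Hamming distance $|x-y|$. One extra spin selects the block:

$$
\mathcal H=\begin{pmatrix}H_{\rm ext}+\mu&H_c\\H_c^T&H_{\rm loc}\end{pmatrix},\qquad H_{\rm loc}=B+\omega. \tag{1}
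$$

The basis states are $|0,x\rangle$ and $|1,x\rangle$. For fixed $q$, $J$ and $\alpha\in(0,1]$ we assume the following.

- **(A1)** $H_{\rm ext}$ is real symmetric, with absolute row sums at most $JL$. Its off-diagonal elements are nonpositive and vanish for $|x-y|>q$.
- **(A2)** $H_c$ is real and vanishes for $|x-y|>q$. Its absolute row and column sums are at most $g\le J$.
- **(A3)** $B$ is diagonal, with $|B_x|\le JL$ and $B_x=B^0_{x\xi}$. Here $\xi$ is a uniformly random configuration, multiplied into $x$ site by site. Independent symmetric random fields have this form.
- **(A4)** $\omega$ is diagonal, with independent entries uniform on $[-\sigma,\sigma]$, and $\mu$ is uniform on $[0,1]$. We require $e^{-o(L)}\le\sigma\le1$ and $\lambda\equiv g^2/(\sigma L)\le L^{-\alpha}$.

The variables $\xi,\omega,\mu$ are independent, and $\mathbb E$ averages over them. All other disorder is held fixed. For example, $g$ of order one and $\sigma=L^{-1/2}$ are allowed. The term $\omega$ is not few-body, but it leaves the thermodynamics unchanged.

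***Characterization of the states***: Let $N_{\rm loc}(E)$ and $N_{\rm ext}(E)$ count the levels of $B$ and $H_{\rm ext}$ up to energy $E$. We use the following quantities.

(1) The entropies at energy density $e$ are

$$
s_{\rm loc}(e)=\limsup_L\frac{\ln N_{\rm loc}(eL)}L,\qquad
s_{\rm ext}(e)=\inf_{\beta>0}\limsup_L\frac1L\ln{\rm tr}\,e^{-\beta(H_{\rm ext}-eL)}. \tag{2}
$$

Below the spectrum of $H_{\rm ext}$ we have $s_{\rm ext}=-\infty$. We take $e$ above the ground-state energy density of $B$, at a point where $s_{\rm loc}$ is continuous.

(2) The long-time return probability of a configuration is $P_x=\sum_n|\langle1,x|\psi_n\rangle|^4$, summed over the eigenstates of $\mathcal H$. Some eigenstate has squared overlap at least $P_x$ with $|1,x\rangle$.

(3) The inverse participation ratio (IPR) of an eigenstate is the sum of the fourth powers of its amplitudes.

(4) Microcanonical averages use a cutoff $E_L=eL+o(L)$ that is *regular*, meaning

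$$
N_{\rm loc}(E_L+3)\le(\ln L)\,N_{\rm loc}(E_L-3). \tag{3}
$$

Such cutoffs always exist. Above the ground state, $\ln[N_{\rm loc}(E+3)/N_{\rm loc}(E-3)]$ has integral at most $6L\ln2$, so the irregular cutoffs have total length $o(L)$. We write $S=\{x:B_x\le E_L\}$.

***(I) Survival of localized states***: A golden-rule estimate, of the kind used in Refs. [5,10], suggests the criterion. A localized state acquires a width of order $N_{\rm ext}/N$. It dissolves only if this exceeds the level spacing $1/\max(N_{\rm ext},N_{\rm loc})$. Both scales are exponentially small, so overlap of the spectra does not decide between them. The estimate ignores off-shell processes, which are only polynomially small. Our main result controls them to all orders.

**Theorem 1.** *Assume (A1)–(A4) and*

$$
s_{\rm ext}(e)+\max\{s_{\rm ext}(e),s_{\rm loc}(e)\}<\ln2. \tag{4}
$$

*Then, for a constant $C$ and all large $L$,*

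$$
\mathbb E\,\frac1{|S|}\sum_{x\in S}(1-P_x)\le C\,L^{-\alpha/2}(\ln L)^{3/2}. \tag{5}
$$

Thus all but a vanishing fraction of the configurations in $S$ lie within $o(1)$ of exact eigenstates. These eigenstates have fractal dimension zero and $S_{\rm EE}/L\to0$, and the configurations are remembered for all times.

Condition (4) holds at every energy below the spectrum of $H_{\rm ext}$. It continues to hold across the boundary of the overlap whenever the residual entropy of $H_{\rm ext}$ is small enough to satisfy it. Nothing is assumed about the eigenstates or level statistics of $H_{\rm ext}$.

The proof is in S1–S4. It uses the fractional-moment method [12] and spectral averaging [13]. These alone do not reach the overlap, where the resolvent of $H_{\rm ext}$ is unbounded. The new step is to split that resolvent at a finite imaginary time. The short-time part is bounded by positivity, and the long-time part is exponentially small by Eq. (4).

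The sign condition in (A1) can be dropped from Theorem 1. One then computes $s_{\rm ext}$ after replacing each off-diagonal element by minus its modulus, since the proof uses only that matrix.

***(II) ME at the crossing of the entropies***: Let $\langle\cdot\rangle$ be the average over all eigenstates of $\mathcal H$ with energy at most $E_L-2$. Let $\Pi_\delta$ project on the levels of $H_{\rm ext}$ up to $(e+\delta)L$.

**Theorem 2.** *Assume (A1)–(A4). Suppose both entropies are continuous at $e$, and that $L^{-1}\ln N_i(e'L)\to s_i(e')$ for $e'$ near $e$ and $i={\rm ext},{\rm loc}$.*

*(a) If Eq. (4) holds and $s_{\rm loc}(e)>s_{\rm ext}(e)$, then $\mathbb E\langle{\rm IPR}\rangle\to1$.*

*(b) If $s_{\rm ext}(e)>s_{\rm loc}(e)$, then for every small $\delta>0$ the average weight of the eigenstates outside $|0\rangle\otimes{\rm Ran}\,\Pi_\delta$ tends to zero.*

The counting hypothesis is the usual equivalence of ensembles for short-range chains [14]. In case (b), a unit vector in ${\rm Ran}\,\Pi_\delta$ has weight at most $\Pi_\delta(x,x)$ on the configuration $x$. When this is exponentially small, typical eigenstates are spread over exponentially many configurations. A sign change of $s_{\rm ext}-s_{\rm loc}$ inside the region (4) is then an ME. Theorem 1 still applies on its extended side, so localized and extended eigenstates coexist there.

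***(III) Coupled Ising chains***: We take the extended chain and the coupling from Ref. [3]:

$$
H_{\rm ext}=\sum_m\big(J_m\sigma^x_m\sigma^x_{m+1}-0.3\,\sigma^x_m\sigma^x_{m+2}+0.6\,\sigma^x_m+V^{\rm ext}_m\sigma^z_m\big),\qquad
H_c=-(\sigma_1^x+0.3\,\sigma_2^x). \tag{6}
$$

Here $J_m\in U(-1.05,-0.95)$ and $V_m^{\rm ext}\in U(-\frac12,\frac12)$. Conjugation by $\prod_m\sigma_m^z$ reverses the longitudinal field and gives (A1). For the localized block we keep the random fields,

$$
B=\sum_mV_m\sigma_m^z+ML,\qquad V_m\in U(-V/2,V/2), \tag{7}
$$

and set $\sigma=L^{-1/2}$. The bounds below are derived in S6. The overlap starts at an energy density between $-1.952$ and $-1.9$.

First take $M=0$ and $V=15$, the disorder strength used in Ref. [3]. Then $\mathbb E\langle{\rm IPR}\rangle\to1$ on the interval $-3.75<e\le-1.87$, except possibly at the point where the overlap starts, at which $s_{\rm ext}$ is discontinuous. This includes $-1.9<e\le-1.87$, where both blocks have exponentially many levels. Localization therefore persists on both sides of the boundary of the overlap.

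Next take $V=200$ and $M=V/4-2$. Equation (4) holds throughout $-2<e\le-1.7$. We have $s_{\rm loc}>s_{\rm ext}$ for $e<-1.952$, and $s_{\rm ext}>s_{\rm loc}$ at $e=-1.7$. Wherever $s_{\rm ext}$ is the larger, no set of $e^{0.1L}$ configurations carries more than $o(1)$ of a typical eigenstate. This model therefore has an ME at finite energy density, and exponentially many localized eigenstates survive above it.

***Conclusion and discussion***: For these coupled many-body models, we have proved the stability of the un-overlapped localized states proposed in Ref. [3]. We have also shown that Mott's argument fails in an extensive part of the overlapped spectra. The bubble argument against many-body MEs [2] does not apply, because the extra spin acts on the whole chain.

Three limitations remain. First, we need the term $\omega$, and Eq. (7) omits the transverse terms of the localized chain in Ref. [3]. We therefore make no claim about the numerical data of that work, or about its single-particle models. Second, the theorems concern typical states and not all states. Third, we have not proved that localized states dissolve when Eq. (4) fails. The golden-rule estimate suggests that they do for a chaotic $H_{\rm ext}$.

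---

# Supplementary material

We write $A=H_{\rm ext}$ and $D=B+\omega$. The projector on a set $X$ of configurations is $\mathbf 1_X$. Constants $C$ do not depend on $L$, which is taken large. We use the fact that $|X(x,y)|\le Y(x,y)$ for all entries implies $\|X\|\le\|Y\|$.

## S1. Imaginary-time bounds

Let $S^+=\{x:B_x\le E_L+3\}$, and let $U$ be the set of configurations within distance $q$ of $S^+$. By Eq. (3),

$$
|S^+|\le|S|\ln L,\qquad |U|\le(L+1)^q|S^+|.
$$

By Eq. (4) we can fix $\beta>0$ such that $\bar s=\limsup L^{-1}\ln{\rm tr}\,e^{-\beta(A-eL)}$ obeys $\bar s+\max(\bar s,s_{\rm loc})<\ln2$. For $\theta>0$ define

$$
A_\theta(x,y)=e^{\theta|x-y|}A(x,y),\qquad \hat H_c(x,y)=e^{\theta|x-y|}|H_c(x,y)|,
$$

$$
\hat A=A_\theta-\sigma^{-1}\hat H_c\hat H_c^T-E_L-1.
$$

The matrix $\hat A$ has nonpositive off-diagonal elements and does not depend on $\xi$, $\omega$ or $\mu$. Put $Z={\rm tr}\,e^{-\beta\hat A}$ and $Z_U={\rm tr}\,\mathbf 1_Ue^{-\beta\hat A}$.

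**Lemma 1.** *There are $\theta,c>0$ such that, with probability at least $1-e^{-cL}$ over $\xi$,*

$$
Z_U\le e^{-cL},\qquad ZZ_U\le e^{-cL}|S|, \tag{S1}
$$

$$
\|\mathbf 1_Ue^{-t\hat A}\mathbf 1_U\|\le e^{-cLt/\beta}\qquad(0\le t\le\beta). \tag{S2}
$$

*Proof.* Row sums give $\|\hat A-(A-eL)\|\le(e^{\theta q}-1)JL+o(L)$, since $g^2/\sigma=\lambda L=o(L)$. Given $\delta>0$, a small $\theta$ therefore gives $Z\le e^{(\bar s+\delta)L}$.

The set $U$ is a uniformly random translate of a fixed set, so $\mathbb E_\xi Z_U=|U|Z/N$. By Markov's inequality, $Z_U\le e^{\delta L}|U|Z/N$ with probability at least $1-e^{-\delta L}$. Also $|U|\le e^{(s_{\rm loc}+\delta)L}$ and $|U|\le e^{\delta L}|S|$. Hence

$$
Z_U\le e^{(\bar s+s_{\rm loc}-\ln2+3\delta)L},\qquad ZZ_U\le e^{(2\bar s-\ln2+4\delta)L}|S|.
$$

For small $\delta$ this is Eq. (S1).

For a unit vector $f$ supported on $U$, Jensen's inequality gives

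$$
\langle f,e^{-t\hat A}f\rangle\le\langle f,e^{-\beta\hat A}f\rangle^{t/\beta}\le Z_U^{t/\beta},
$$

which proves Eq. (S2). ∎

Until the end of S4 we fix a $\xi$ for which Lemma 1 holds.

## S2. Effective hopping between resonant configurations

Fix an energy $E\le E_L+1$ and define the resonant set

$$
R=R(E)=\{y:|B_y-E|\le2\sigma\}\subset S^+.
$$

Outside $R$ we have $|D_y-E|\ge\sigma$. Set

$$
K=A+\mu-E-H_c\,\frac{\mathbf 1_{R^c}}{D-E}\,H_c^T,\qquad T=\mathbf 1_RH_c^TK^{-1}H_c\mathbf 1_R.
$$

The inverse exists for almost every $\mu$. Neither $K$ nor $T$ depends on the variables $\omega_y$ with $y\in R$.

Write a vector as $(u,v)$ in the two blocks, and let $r=\mathbf 1_Rv$. The equation $(\mathcal H-E)(u,v)=0$ holds in all rows other than $(1,y)$, $y\in R$, exactly when

$$
u=-K^{-1}H_cr,\qquad \mathbf 1_{R^c}v=-\frac{\mathbf 1_{R^c}}{D-E}H_c^Tu. \tag{S3}
$$

The remaining rows of $(\mathcal H-E)(u,v)$ then equal $hr$, where $h=D-E-T$ acts on $R$.

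Expand $e^{-tK}$ in a Dyson series around the diagonal part of $A+\mu-E$, and bound each term by its modulus. The triangle inequality for $|x-y|$, together with $\mu-E\ge-E_L-1$, gives

$$
e^{\theta|x-y|}\,|e^{-tK}(x,y)|\le e^{-t\hat A}(x,y)\qquad(t\ge0,\ 0\le\mu\le1). \tag{S4}
$$

Now split the resolvent,

$$
K^{-1}=\int_0^\beta e^{-tK}dt+e^{-\beta K}K^{-1}, \tag{S5}
$$

and write $T=T_1+T_2$ accordingly.

*Short times.* By Eq. (S4), $|T_1(x,y)|\le e^{-\theta|x-y|}\mathcal M(x,y)$, where

$$
\mathcal M=\mathbf 1_R\hat H_c^T\Big(\int_0^\beta e^{-t\hat A}dt\Big)\hat H_c\mathbf 1_R.
$$

The range of $\hat H_c\mathbf 1_R$ is supported on $U$, so Eq. (S2) gives

$$
\|\mathcal M\|\le e^{2\theta q}g^2\beta/(cL)=C\sigma\lambda. \tag{S6}
$$

*Long times.* Let $(\kappa_j,\phi_j)$ be the eigenpairs of $K$ at $\mu=0$. Define

$$
w_j=e^{-\beta\kappa_j}\|\mathbf 1_RH_c^T\phi_j\|^2,\qquad
X_1=\sum_j\frac{w_j}{|\kappa_j+\mu|},\qquad X_2=\sum_j\frac{w_j}{(\kappa_j+\mu)^2}.
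$$

The spectral decomposition of $T_2$ shows that its Hilbert–Schmidt norm obeys $\|T_2\|_{\rm HS}\le X_1$.

**Lemma 2.** *For every value of $\omega$ outside $R$, with probability at least $1-4/L$ over $\mu$,*

$$
X_1\le e^{-cL/2},\qquad X_2\le e^{-cL/2}|S|. \tag{S7}
$$

*Proof.* Since $\|\mathbf 1_RH_c^T\phi_j\|\le g\|\mathbf 1_U\phi_j\|$, Eq. (S4) gives $\sum_jw_j\le g^2Z_U$. It also shows that the number $n$ of eigenvalues $\kappa_j\in[-2,1]$ is at most $e^\beta Z$.

Put $d=1/[L(n+1)]$. Discard those $\mu$ for which $|\kappa_j+\mu|<d$ for some $j$. They have probability at most $2nd\le2/L$.

On the remaining set, the integral of $|\kappa_j+\mu|^{-1}$ is at most $1+2\ln(1/d)\le3L$, because $n\le N$. The integral of $(\kappa_j+\mu)^{-2}$ is at most $2/d$. By Markov's inequality, outside a further set of probability $2/L$,

$$
X_1\le3L^2g^2Z_U,\qquad X_2\le2L^2(n+1)g^2Z_U.
$$

Equation (S1) completes the proof. ∎

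## S3. Fractional moments

Fix $\mu$ and the $\omega_y$ outside $R$ so that Eq. (S7) holds. Let $\mathbb E_R$ average over the $\omega_y$ inside $R$. Choose

$$
p=\frac{\ln L}{\ln L+\theta},\qquad k(x,y)=\frac{|T(x,y)|^p}{(1-p)\,\sigma^p}.
$$

**Lemma 3.** *We have $\|k\|\le\epsilon\equiv CL^{-\alpha}\ln L$.*

*Proof.* We use $|T|^p\le|T_1|^p+|T_2|^p$ entrywise. Our choice of $p$ gives $|T_1|^p\le\mathcal M^pY^{1-p}$ entrywise, where $Y(x,y)=L^{-|x-y|}$. Its norm is at most $(1+1/L)^L<3$.

Apply Hölder's inequality to the bilinear form on nonnegative vectors. It shows that the matrix with entries $|T_1|^p$ has norm at most $\|\mathcal M\|^p\|Y\|^{1-p}\le C(\sigma\lambda)^p$.

The matrix with entries $|T_2|^p$ has Hilbert–Schmidt norm at most $N^{1-p}\|T_2\|_{\rm HS}^p$, again by Hölder's inequality. This is at most $e^{-cL/2+o(L)}$.

Finally, $\sigma^{-p}=e^{o(L)}$, $(1-p)^{-1}\le C\ln L$ and $\lambda^p\le CL^{-\alpha}$. ∎

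For $x\in R$, let $r$ solve $r_x=1$ and $(hr)_y=0$ for all $y\in R\setminus\{x\}$. Let $\Psi_x=(u,v)$ be its extension by Eq. (S3), and set $\Sigma_x=\sum_yT(x,y)r_y$. Neither $\Psi_x$ nor $\Sigma_x$ depends on $\omega_x$. All inverses involved exist almost surely.

**Lemma 4.** *With this notation,*

$$
\sum_{x\in R}\mathbb E_R\Big[\,|\Sigma_x/\sigma|^p+\big\|\Psi_x-|1,x\rangle\big\|^p\Big]\le C\epsilon|R|+e^{-cL/8}|S^+|. \tag{S8}
$$

*Proof.* We use the self-avoiding path expansion [12,15]. Let $G^{(X)}$ be the inverse of $h$ restricted to $R\setminus X$. For $y\ne x$ we have $r_y=\sum_{z\ne x}G^{(x)}(y,z)T(z,x)$.

The ratio $G^{(x)}(\cdot,z)/G^{(x)}(z,z)$ solves the same problem as $r$, with $x$ deleted and $z$ as the new source. Iterating,

$$
r_y=\sum_{x=x_0,x_1,\dots,x_m=y}\ \prod_{j=1}^mT(x_{j-1},x_j)\,G^{(x_0,\dots,x_{j-1})}(x_j,x_j),
$$

where the sum runs over paths without repeated sites.

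The $j$th Green function has the form $1/(\omega_{x_j}-\zeta)$, with $\zeta$ independent of $\omega_{x_0},\dots,\omega_{x_j}$. Its $p$th moment in $\omega_{x_j}$ is at most $\sigma^{-p}/(1-p)$. Integrating over $\omega_{x_1},\omega_{x_2},\dots$ in this order gives

$$
\mathbb E_R|r_y|^p\le Q(x,y),\qquad Q=\sum_{m\ge0}k^m,\qquad\|Q-1\|\le2\epsilon. \tag{S9}
$$

The first term in Eq. (S8) therefore sums to at most ${\rm tr}(kQ)\le2\epsilon|R|$.

For the second term, Eq. (S3) gives

$$
\big\|\Psi_x-|1,x\rangle\big\|\le\sum_{y\ne x}|r_y|+(1+g/\sigma)\|u\|.
$$

To bound $u$, use Eq. (S5) with $\beta/2$ in place of $\beta$. For $t\le\beta/2$, Eqs. (S2) and (S4) give

$$
\|e^{-tK}\mathbf 1_U\|^2=\|\mathbf 1_Ue^{-2tK}\mathbf 1_U\|\le e^{-2cLt/\beta}.
$$

Hence

$$
\|u\|\le\sum_{y\in R}|r_y|\Big(\frac{\beta g}{cL}+b_y\Big),\qquad b_y=\big\|e^{-\beta K/2}K^{-1}H_c|y\rangle\big\|,
$$

and the spectral decomposition gives $\sum_{y\in R}b_y^2\le X_2$.

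Note that $(1+g/\sigma)g/L\le CL^{-\alpha}$ and $1+g/\sigma=e^{o(L)}$. Take $p$th powers, use Eq. (S9), and sum over $x$. The terms without $b_y$ contribute at most $C\epsilon|R|$.

By the Cauchy–Schwarz and Hölder inequalities, the terms with $b_y$ contribute at most

$$
e^{o(L)}\|Q\|\,|R|^{1/2}\Big(\sum_yb_y^{2p}\Big)^{1/2}\le e^{o(L)}|R|^{1-p/2}X_2^{p/2}\le e^{-cL/8}|S^+|.
$$

The last step uses Eq. (S7) and $|R|,|S|\le|S^+|$. ∎

## S4. Proof of Theorem 1

Fix all variables except $\omega_x$. Let $\mathcal H^{(x)}$ be $\mathcal H$ with the row and column $(1,x)$ deleted, and let $\chi$ be the off-diagonal part of that column. Away from the spectrum of $\mathcal H^{(x)}$, the quantities of S3 are

$$
\Psi_x=|1,x\rangle-(\mathcal H^{(x)}-E)^{-1}\chi,\qquad\Sigma_x=\langle\chi,(\mathcal H^{(x)}-E)^{-1}\chi\rangle.
$$

These formulas define them also when $x\notin R(E)$. Put $F(E)=E-B_x+\Sigma_x(E)$, so that $F'=\|\Psi_x\|^2$.

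For all but finitely many $\omega_x$, the eigenvalues that carry weight on $|1,x\rangle$ are simple and are the solutions of $F(E)=\omega_x$. Their weights are $\|\Psi_x\|^{-2}$. Changing variables from $\omega_x$ to $E$ gives the spectral averaging identity

$$
\mathbb E_{\omega_x}P_x=\frac1{2\sigma}\int dE\,\frac{\mathbf 1(|F(E)|\le\sigma)}{\|\Psi_x(E)\|^2}. \tag{S10}
$$

We keep only the energies with $|E-B_x|\le\sigma$. For $x\in S$ these satisfy $E\le E_L+1$ and $x\in R(E)$.

We have $\|\Psi_x\|^2=1+\|\Psi_x-|1,x\rangle\|^2$. So one minus the integrand is at most one, and it is also at most

$$
\mathbf 1\big(|E-B_x|>\sigma(1-\sqrt\epsilon)\big)+\epsilon^{-1/2}|\Sigma_x/\sigma|^p+\big\|\Psi_x-|1,x\rangle\big\|^p.
$$

Sum over $x\in S$ and average at fixed $E$. Use the first bound where Eq. (S7) fails, and Lemma 4 otherwise. This gives

$$
\sum_{x\in S}\mathbb E_{\omega,\mu}(1-P_x)\le\sqrt\epsilon\,|S|+\frac1{2\sigma}\int dE\,\Big[\Big(\frac4L+C\sqrt\epsilon\Big)|R(E)|+\frac{e^{-cL/8}}{\sqrt\epsilon}|S^+|\Big].
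$$

The integral runs over $E\le E_L+1$ with $|E|\le JL+1$. On this range $\int|R(E)|\,dE\le4\sigma|S^+|$. Since $1/\sigma=e^{o(L)}$, the right side is at most

$$
C\sqrt\epsilon\,|S^+|\le C\sqrt\epsilon\,|S|\ln L.
$$

The values of $\xi$ excluded in Lemma 1 add at most $e^{-cL}|S|$. This proves Eq. (5). ∎

## S5. Proof of Theorem 2

Let $\mathcal N$ be the number of eigenstates with energy at most $E_L-2$. Since $\mu,\sigma\le1$, the min–max principle gives

$$
\mathcal N\ge\max\{N_{\rm loc}(E_L-3),\,N_{\rm ext}(E_L-3)\}. \tag{S11}
$$

Each such eigenstate $(u,v)$, of energy $E$, obeys

$$
(A+\mu-E)u=-H_cv,\qquad(D-E)v=-H_c^Tu.
$$

Let $\Pi'_\delta$ project on the configurations with $B_x\le(e+\delta)L$. These equations imply

$$
\|(1-\Pi_\delta)u\|\le\frac{2g}{\delta L},\qquad\|(1-\Pi'_\delta)v\|\le\frac{2g}{\delta L}. \tag{S12}
$$

Orthonormality of the eigenstates gives

$$
\big\langle\|\Pi_\delta u\|^2\big\rangle\le\frac{N_{\rm ext}((e+\delta)L)}{\mathcal N},\qquad
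\big\langle\|\Pi'_\delta v\|^2\big\rangle\le\frac{N_{\rm loc}((e+\delta)L)}{\mathcal N}. \tag{S13}
$$

In case (b), the second ratio is exponentially small for small $\delta$, by Eq. (S11). Together with Eq. (S12), this proves the claim.

In case (a), the first ratio is exponentially small, so $\langle\|u\|^2\rangle\to0$. Outside $S$ we have $D_x-E\ge1$, so $\|\mathbf 1_{S^c}v\|\le g\|u\|$. Hence $\langle\|\mathbf 1_Sv\|^2\rangle\to1$.

The sum of $v_x^2(1-v_x^2)$ over all eigenstates of $\mathcal H$ equals $1-P_x$. Therefore

$$
\langle{\rm IPR}\rangle\ge\big\langle\|\mathbf 1_Sv\|^2\big\rangle-\frac1{\mathcal N}\sum_{x\in S}(1-P_x).
$$

Equations (3) and (S11) give $\mathcal N\ge|S|/\ln L$. The last term then tends to zero in expectation by Theorem 1. ∎

## S6. Entropies of the Ising chains

The following statements hold for almost every realization of the couplings, by the law of large numbers. After the sign change of the field, write $A=A_x+A_z$, where $A_z$ contains the random fields.

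*Extended chain.* The state with all $\sigma_m^x=1$ minimizes $A_x$ and has energy $-1.9L+o(L)$. Each reversed spin costs at least $1.2$, and each domain wall costs at least a further $1.9$.

At $\beta=1$, the transfer matrix for these two costs has largest eigenvalue $\Lambda>1$ with $(\Lambda-1)(\Lambda-e^{-1.2})=e^{-5}$. So $\Lambda-1\le e^{-5}/(1-e^{-1.2})<0.0097$, and

$$
{\rm tr}\,e^{-A_x}\le e^{1.9097L+o(L)}.
$$

The Golden–Thompson inequality gives ${\rm tr}\,e^{-A}\le{\rm tr}\,e^{-A_x}\prod_m\cosh V_m^{\rm ext}$. Since $\ln\cosh y\le y^2/2$, the product is at most $e^{L/24+o(L)}$.

Conversely, $L^{-1}\ln{\rm tr}\,e^{-\beta A}\ge\max(\ln2,1.9\beta)-o(1)$, by Jensen's inequality and the variational principle. Thus

$$
s_{\rm ext}(e)\le e+1.952,\qquad s_{\rm ext}(e)\ge\Big(1+\frac e{1.9}\Big)\ln2\quad(-1.9<e<0). \tag{S14}
$$

These bounds locate the start of the overlap as stated in the main text.

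The Trotter formula and the positivity of the entries of $e^{-tA_x}$ give

$$
e^{-A}(x,x)\le e^{\sum_m|V_m^{\rm ext}|}\,2^{-L}\,{\rm tr}\,e^{-A_x}.
$$

Here $\sum_m|V_m^{\rm ext}|=L/4+o(L)$. For $e\le-1.7$ and $\delta\le0.02$ it follows that

$$
\Pi_\delta(x,x)\le e^{(e+\delta)L}e^{-A}(x,x)\le e^{-0.2L}. \tag{S15}
$$

*Localized chain.* Its entropy is

$$
s_{\rm loc}(e)=\inf_{\beta>0}\big[\,\overline{\ln(2\cosh\beta V_m)}+\beta(e-M)\big],
$$

where the bar denotes the average over $V_m$.

For $V=15$ and $M=0$, the mean of $V_m^2$ is $18.75$ and the mean of $|V_m|$ is $3.75$. Hence, for $-3.75<e<0$,

$$
\Big(1+\frac e{3.75}\Big)\ln2\le s_{\rm loc}(e)\le\ln2-\frac{e^2}{37.5}.
$$

At $e=-1.87$ we get $s_{\rm ext}\le0.082$ and $s_{\rm loc}\le\ln2-0.093$, so Eq. (4) holds. It holds at lower $e$ by monotonicity.

Moreover, $s_{\rm loc}>s_{\rm ext}$ on $(-3.75,-1.87]$. Below $-1.952$ we have $s_{\rm ext}<0<s_{\rm loc}$, and above it $s_{\rm loc}\ge0.33$. Both entropies are concave, so they are continuous on this interval except where the overlap starts.

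For $M=V/4-2$, the bound $\overline{\ln(1+e^{-2\beta|V_m|})}\le\pi^2/(12\beta V)$ gives

$$
0<s_{\rm loc}(e)\le\pi\sqrt{\frac{e+2}{3V}}\qquad(e>-2).
$$

Take $V=200$. On $(-2,-1.7]$ we have $s_{\rm loc}\le0.071$ and $s_{\rm ext}\le0.252$, so Eq. (4) holds throughout. At $e=-1.7$, Eq. (S14) gives $s_{\rm ext}\ge0.072>s_{\rm loc}$. Below $-1.952$ the order is reversed. Theorem 2 and Eq. (S15) then give the ME stated in the main text.

---

## References

[1] D. J. Luitz, N. Laflorencie and F. Alet, Phys. Rev. B **91**, 081103(R) (2015).

[2] W. De Roeck, F. Huveneers, M. Müller and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[3] X. Lin, M. Gong and G.-C. Guo, arXiv:2307.01638.

[4] N. F. Mott, Adv. Phys. **16**, 49 (1967).

[5] X. Lin, G.-C. Guo and M. Gong, arXiv:2311.08643.

[6] G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.

[7] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679; A. Elgart and A. Klein, arXiv:2602.01441. See also *Many-Body Localization in One-Dimensional Spin Chains*, arXiv:2612.43760.

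[8] Y.-T. Tu, Z.-J. Li and S. Das Sarma, arXiv:2608.00157.

[9] C. Yin, R. Nandkishore and A. Lucas, arXiv:2405.12279.

[10] C. R. Laumann, A. Pal and A. Scardicchio, Phys. Rev. Lett. **113**, 200405 (2014); L. Faoro, M. V. Feigel'man and L. Ioffe, Ann. Phys. **409**, 167916 (2019); V. N. Smelyanskiy *et al.*, Phys. Rev. X **10**, 011017 (2020).

[11] C. Manai and S. Warzel, arXiv:2202.00334.

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[14] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[15] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015).
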